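\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mtheorem}{Theorem \ref{Thm:tame}}
\newtheorem*{mtheorem2}{Theorem \ref{Thm:example}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}

\title{Tameness of superstable abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming $V=L$, we show that an abstract elementary class which is superstable in every cardinal $\mu\geq\kappa$ is $\kappa$-tame. The weak diamond on all stationary sets is enough. The main step is the construction of a prime and atomic $\kappa^+$-saturated model over an arbitrary model.

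We also show that it is consistent with GCH that some abstract elementary class is superstable in every infinite cardinal and is not $\aleph_0$-tame. The implication from superstability to $\kappa$-tameness is therefore independent of $\mathrm{ZFC}+\mathrm{GCH}$.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48. Secondary: 03C45, 03C55, 03E35.}}

\section{Introduction}

In an abstract elementary class (AEC for short), the role of first-order types is played by Galois types, which are orbits rather than sets of formulas. The class is \emph{$\kappa$-tame} \cite{GV06} if a Galois type over a model is determined by its restrictions to subsets of size at most $\kappa$. A large part of the stability theory of AECs takes tameness as a hypothesis, see \cite{BV17}.

Every AEC is tame if there is a proper class of strongly compact cardinals \cite{Bon14}, and this conclusion requires large cardinals \cite{BU17}. In particular, there are non-tame AECs if $V=L$. Boney and Vasey \cite[p.~413]{BV17} asked whether tameness can fail for structures that are natural and well behaved. This question is a main motivation for the work of Herden, Mazari-Armida and Walton \cite{HMW}, who construct a stable AEC of torsion-free abelian groups which is $\aleph_0$-tame but not $(<\aleph_0)$-tame. Their class does not have amalgamation.

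In this paper we take ``well behaved'' to mean superstable, in the standard sense that goes back to \cite{SV99} (see Definition \ref{Def:ss}, which includes amalgamation). We say that an AEC is \emph{superstable from $\kappa$} if it is superstable in every cardinal $\mu\geq\kappa$. We write $\Phi$ for the statement that the weak diamond holds on every stationary subset of every regular uncountable cardinal. It is a consequence of $V=L$.

\begin{mtheorem}
Assume $\Phi$. Every AEC which is superstable from $\kappa$ is $\kappa$-tame.
\end{mtheorem}

Vasey \cite{Vas16a} showed that amalgamation and $\kappa$-tameness transfer superstability from $\kappa$ to all larger cardinals. Under $\Phi$, tameness is thus also necessary for this transfer (Corollary \ref{Cor:iff}). Superstability in finitely many consecutive cardinals would not be enough, by the Hart-Shelah examples \cite{HS90}, \cite{BK09}. The set-theoretic hypothesis cannot be removed either.

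\begin{mtheorem2}
It is consistent with $\mathrm{ZFC}+\mathrm{GCH}$ that there is an AEC which is superstable from $\aleph_0$ and is \emph{not} $\aleph_0$-tame.
\end{mtheorem2}

Tameness has been derived from structural hypotheses before. Shelah \cite{Sh99} obtained tameness over saturated models from categoricity. Vasey \cite{Vas20} obtained it over the saturated model of size $\lambda^+$ from a weak diamond and good frames in $\lambda$ and $\lambda^+$; this is the result closest to ours. Tameness over all models follows from excellence \cite{GK}, which in turn can be derived from categoricity under further assumptions \cite{SV24}. In our setting large models need not be saturated, and no independence relation or higher amalgamation property is given over the non-saturated ones.

We deal with this by building a prime and atomic $\kappa^+$-saturated model over every model of size greater than $\kappa$ (Theorem \ref{Thm:primary}). For prime models over a saturated model and one element, in the presence of an independence relation, see \cite{Vas17a}. Our proof follows the pattern of Shelah's solution of the Whitehead problem in $L$ \cite{Sh74}, \cite{Sh75}. At regular cardinals we use a weak diamond argument, related to his construction of uniqueness triples \cite[Chapter II]{Sh09}. At singular cardinals we adapt Hodges' proof \cite{Hod81} of singular compactness. The example codes a ladder system of Shelah and V\"ais\"anen \cite{SVa01} by affine copies of an abelian group, in the spirit of \cite{HS90} and \cite{BS08}.

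Section \ref{Sec:prelim} collects the facts that we quote. Section \ref{Sec:primary} constructs the prime models, Section \ref{Sec:tame} derives tameness, and Section \ref{Sec:example} contains the example and two questions that we leave open.

\section{Preliminaries}\label{Sec:prelim}

Our notation for AECs is that of \cite{HMW}, and \cite{Bal09} is a general reference.

\subsection*{Superstability}

Let $\K=(K,\leq_\K)$ be an AEC and $M\leq_\K N$. We say that $N$ is \emph{universal over $M$} if every extension of $M$ of size $\|M\|$ embeds into $N$ over $M$. If $\|M\|=\mu$, a type $p\in\gS(N)$ \emph{$\mu$-splits over $M$} if there are $N_1,N_2\in K_\mu$ with $M\leq_\K N_\ell\leq_\K N$ and an isomorphism $h:N_1\to N_2$ fixing $M$ such that $h(p\restr N_1)\neq p\restr N_2$. Here and below, ``fixing'' means fixing pointwise.

\begin{defin}[{\cite[Definition 10.1]{Vas16a}}]\label{Def:ss}
$\K$ is \emph{superstable in $\mu\geq\LS(\K)$} if:
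\begin{enumerate}
\item $K_\mu$ is nonempty and has amalgamation, joint embedding and no maximal models.
\item $\K$ is stable in $\mu$.
\item If $\delta<\mu^+$ is a limit ordinal, $(M_i)_{i<\delta}$ is an increasing chain in $K_\mu$ with $M_{i+1}$ universal over $M_i$, and $p\in\gS(\bigcup_{i<\delta}M_i)$, then $p$ does not $\mu$-split over some $M_i$.
\end{enumerate}
\end{defin}

Until the end of Section \ref{Sec:tame}, $\K$ is superstable from $\kappa$ unless stated otherwise. Models of size less than $\kappa$ are irrelevant to $\kappa$-tameness, so we discard them and assume $\LS(\K)=\kappa$. Amalgamation in each cardinal gives amalgamation in $\K$ \cite[Chapter I]{Sh09}, and $\K$ has joint embedding and no maximal models. We therefore work in a monster model $\C$. A \emph{set} is a small subset of $\C$ and a \emph{model} is a small strong substructure of $\C$, which we identify with its universe.

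A map from a set to $\C$ is \emph{elementary} if it extends to an automorphism of $\C$. On a model, the elementary maps are the $\K$-embeddings. Hence \emph{the union of an increasing chain of elementary maps whose domains are models is elementary}. This can fail for other domains.

A model $N$ is \emph{$\mu^+$-saturated} if it realizes all types over its submodels of size at most $\mu$.

\begin{fact}\label{Fact:basic}
Let $\mu\geq\kappa$.
\begin{enumerate}
\item Every model of size $\mu$ has a universal extension of size $\mu$. If $N$ is $\mu^+$-saturated and $M\leq_\K N$, then every extension of $M$ of size at most $\mu$ embeds into $N$ over $M$.
\item If $(M_n)_{n<\omega}$ is increasing and $p_n\in\gS(M_n)$ satisfy $p_{n+1}\restr M_n=p_n$, then some type over $\bigcup_nM_n$ extends every $p_n$.
\item A directed union of $\mu^+$-saturated models is $\mu^+$-saturated. Every subset $A$ of a $\mu^+$-saturated model $N$ lies in a $\mu^+$-saturated submodel of $N$ of size $|A|+\mu^+$.
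\end{enumerate}
\end{fact}

Parts (1) and (2) are standard, see \cite[Chapters 8, 10, 11]{Bal09}. Part (3) combines two theorems, neither of which assumes tameness. By \cite[Section 5]{VV17}, superstability in all cardinals of $[\nu,\beth_{(2^\nu)^+})$ implies $\nu$-symmetry. By \cite[Theorem 22]{Van16} (see also \cite[Section 2]{VV17}), superstability in $\mu$ and $\mu^+$ together with $\mu^+$-symmetry implies that the $\mu^+$-saturated models form an AEC with L\"owenheim-Skolem number $\mu^+$.

\subsection*{The weak diamond}

Let $\lambda$ be regular uncountable and $S\subseteq\lambda$ stationary. The \emph{weak diamond on $S$} \cite{DS78} says that for every $c:{}^{<\lambda}2\to2$ there is $\eta\in{}^\lambda2$ such that, for every $h\in{}^\lambda2$, the set $\{\delta\in S:c(h\restr\delta)=\eta(\delta)\}$ is stationary. It follows from $\diamondsuit(S)$, so $\Phi$ holds in $L$ \cite{Jen72}. Coding by a pairing function gives the following form.

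\begin{fact}\label{Fact:wd}
Assume the weak diamond on $S\subseteq\lambda$. Let $c(\nu,f)\in2$ be given for all $\delta<\lambda$, $\nu\in{}^\delta2$ and $f:\delta\to\delta$. Then there is $\eta\in{}^\lambda2$ such that for every $f:\lambda\to\lambda$ there are stationarily many $\delta\in S$ with $f[\delta]\subseteq\delta$ and $c(\eta\restr\delta,f\restr\delta)=\eta(\delta)$.
\end{fact}

\section{Existence of primary models}\label{Sec:primary}

We are interested in prime models over models, but the induction requires a larger class of base sets.

\begin{defin}\
\begin{enumerate}
\item A \emph{closure function} on a set $A$ is a map $F:[A]^{<\aleph_0}\to[A]^{\leq\kappa}$. A set $X\subseteq A$ is \emph{$F$-closed} if $F(s)\subseteq X$ for every finite $s\subseteq X$.
\item A chain of sets is \emph{smooth} if every map on its union which is elementary on each member of the chain is elementary.
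\item $A$ is \emph{continuous} if it has a closure function $F$ such that every chain of $F$-closed sets is smooth.
\item $A$ is \emph{almost continuous} if $A\setminus E$ is continuous for some finite $E\subseteq A$, and $A$ has a closure function $F$ such that every chain of $F$-closed sets whose union has size less than $|A|$ is smooth.
\end{enumerate}
\end{defin}

Continuous sets are almost continuous, and in (4) the $F$-closed sets of size less than $|A|$ are continuous. Given a model $M$, choose submodels $F(s)\supseteq s$ of size $\kappa$ which increase with $s$. Every $F$-closed set is a directed union of these, hence a model. Thus models are continuous.

\begin{defin}\
\begin{enumerate}
\item Let $B\subseteq R\cap A$. We say that $R$ is \emph{isolated by $B$ over $A$} if, whenever $f$ and $g$ are elementary maps on $R$ and $A$ respectively which agree on $B$, the union $f\cup g$ is an elementary map.
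\item A model $P\supseteq A$ is \emph{prime over $A$} if every elementary map from $A$ into a $\kappa^+$-saturated model $N$ extends to an elementary map $P\to N$.
\item A model $P\supseteq A$ is \emph{atomic over $A$} if it has a closure function $F$ such that every $F$-closed $X$ is isolated by $X\cap A$ over $A$.
\item $P$ is \emph{primary over $A$} if it is $\kappa^+$-saturated, has size $|A|$, and is prime and atomic over $A$.
\end{enumerate}
\end{defin}

The goal of this section is the following result.

\begin{theorem}\label{Thm:primary}
Assume $\Phi$. Let $A$ be an almost continuous set of size $\lambda>\kappa$.
\begin{enumerate}
\item There is a primary model over $A$.
\item A map on $A$ which is elementary on every subset of size less than $\lambda$ is elementary.
\end{enumerate}
In particular, there is a primary model over every model of size greater than $\kappa$.
\end{theorem}

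We begin with three propositions that do not use $\Phi$. Since elementary maps can be extended to any larger set, isolation by $B$ is preserved when $R$ and $A$ are replaced by subsets containing $B$.

\begin{prop}\label{Prop:transfer}
If $P$ is prime over $B$ and some $\kappa^+$-saturated model $R$ is isolated by $B$ over $A$, then $P$ is isolated by $B$ over $A$.
\end{prop}
\begin{proof}
Let $h:P\to R$ be elementary and fix $B$. Then $h[P]$ is isolated by $B$ over $A$. So $h^{-1}\cup\id_A$ is elementary, and so is its inverse $h\cup\id_A$. If $f$ on $P$ and $g$ on $A$ are elementary and agree on $B$, then $fh^{-1}\cup g$ is elementary. Hence so is $f\cup g=(fh^{-1}\cup g)\circ(h\cup\id_A)$.
\end{proof}

\begin{prop}\label{Prop:union}
Let $B\subseteq A$ with $A$ continuous. If $P$ is atomic over $B$ and isolated by $B$ over $A$, then $P\cup A$ is continuous.
\end{prop}
\begin{proof}
Choose a closure function on $P\cup A$ such that, for every closed $X$, the set $X\cap A$ is closed under a witness to continuity, and $X\cap P$ is a model closed under a witness to atomicity. Let $X$ be the union of a chain of closed sets, and let $f$ be a map on $X$ which is elementary on each of them. Then $f\restr(X\cap A)$ and $f\restr(X\cap P)$ are elementary.

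Extend $f\restr(X\cap A)$ to an elementary map $g$ on $A$. By atomicity, the union of $f\restr(X\cap P)$ and $g\restr B$ is elementary. Extend it to an elementary map $h$ on $P$. As $h$ and $g$ agree on $B$, the map $h\cup g$ is elementary, and it extends $f$.
\end{proof}

\begin{prop}\label{Prop:chain}
Let $\delta>0$ and let $(A_i)_{i\leq\delta}$ and $(P_i)_{i\leq\delta}$ be increasing continuous chains with $A_0=P_0=\emptyset$. Suppose that for every $i<\delta$, $P_i$ is isolated by $A_i$ over $A_{i+1}$, and $P_{i+1}$ is prime and atomic over $P_i\cup A_{i+1}$, with atomicity witnessed by $F_i$. Then $P_\delta$ is prime and atomic over $A_\delta$. Moreover, $X\subseteq P_\delta$ is isolated by $X\cap A_\delta$ over $A_\delta$ provided that
\begin{equation}\label{Eq:closed}
\text{for every $i<\delta$, the set $X\cap P_{i+1}$ is $F_i$-closed or contained in $P_i$.}
\end{equation}
\end{prop}
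\begin{proof}
Let $g$ be an elementary map on $A_\delta$. We build an increasing chain of elementary maps $h_i$ on $P_i$ extending $g\restr A_i$, taking unions at limits. Given $h_i$, the map $h_i'=h_i\cup(g\restr A_{i+1})$ is elementary by isolation, and any elementary extension of it to $P_{i+1}$ can serve as $h_{i+1}$. If $g$ takes values in a $\kappa^+$-saturated $N$, we can keep all values in $N$ by the primeness of $P_{i+1}$. So $P_\delta$ is prime over $A_\delta$.

Now let $X$ satisfy \eqref{Eq:closed}, and let $f$ be an elementary map on $X$ agreeing with $g$ on $X\cap A_\delta$. This time we require $h_i$ to extend $f\restr(X\cap P_i)$. Then $h_i'$ agrees with $f$ on $X\cap(P_i\cup A_{i+1})$. In both cases of \eqref{Eq:closed} it follows that the union of $h_i'$ and $f\restr(X\cap P_{i+1})$ is elementary, and we extend this union to $h_{i+1}$. In the end $h_\delta$ extends $f\cup g$.

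Finally, let $F(s)$ be the union of the sets $F_i(t)$, where $s$ meets $P_{i+1}\setminus P_i$ and $t\subseteq s\cap P_{i+1}$. Every $F$-closed set satisfies \eqref{Eq:closed}, so $P_\delta$ is atomic over $A_\delta$.
\end{proof}

The next lemma is the only place where the weak diamond is applied.

\begin{lemma}\label{Lem:regular}
Assume $\Phi$. Let $\lambda>\kappa$ be regular and let $A$ be a set of size $\lambda$ such that $A\setminus E$ is continuous for some finite $E\subseteq A$. Let $(A_i)_{i<\lambda}$ be an increasing continuous chain of sets of size less than $\lambda$ with union $A$, such that $(A_i)_{i<\delta}$ is smooth for every limit $\delta<\lambda$. Then:
\begin{enumerate}
\item The chain $(A_i)_{i<\lambda}$ is smooth.
\item There are a club $C\subseteq\lambda$ and an increasing continuous chain $(R_i)_{i\in C}$ of models of size less than $\lambda$, with $\kappa^+$-saturated union, such that $R_i$ is isolated by $A_i$ over $A$ for every $i\in C$. If $\lambda>\kappa^+$, each $R_i$ can be taken $\kappa^+$-saturated.
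\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $E\subseteq A_0$. Let $R$ be a model and $e:A_i\to R$ elementary. Call $(R,e)$ \emph{rigid} if for every $j\geq i$, any two elementary extensions of $e$ to $A_j$ are conjugate by an automorphism fixing $R$. In that case:
\begin{enumerate}
\item[$(*)$] If $h$ is elementary on $R$, and $e'\supseteq e$ and $u\supseteq he$ are elementary on $A_j$, then some automorphism $\sigma\supseteq h$ satisfies $\sigma e'=u$.
\end{enumerate}
To see this, extend $h$ to an automorphism $\tilde h$ and compare $e'$ with $\tilde h^{-1}u$.

An \emph{envelope} is an increasing continuous chain $(R_i,e_i)_{i<\lambda}$, where $R_i$ is a model of size less than $\lambda$, $R_{i+1}$ is universal over $R_i$, and $e_i:A_i\to R_i$ is elementary. Universal extensions are proper, so $\|R_i\|\geq|i|$.\medskip

\underline{Claim 1}: For every stationary $S\subseteq\lambda$ there is an envelope in which $(R_\delta,e_\delta)$ is rigid for stationarily many $\delta\in S$.

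\underline{Proof of Claim 1}: For $\nu\in{}^{<\lambda}2$ we choose a model $R_\nu$ of size less than $\lambda$, an ordinal $j(\nu)<\lambda$ and an elementary map $e_\nu:A_{j(\nu)}\to R_\nu$, all increasing and continuous along branches. At a successor step take $j(\nu0)=j(\nu1)>j(\nu)$ and elementary extensions $e_{\nu0},e_{\nu1}$ of $e_\nu$. If $(R_\nu,e_\nu)$ is not rigid, choose them so that they are not conjugate over $R_\nu$. Let $R_{\nu\ell}$ be universal over $R_\nu$ and contain the range of $e_{\nu\ell}$. At limit steps the union of the maps is elementary by smoothness.

Fix a model of size $\lambda$ containing $A$, and let $N$ be universal over it and of size $\lambda$. For $\eta\in{}^\lambda2$ let $R_\eta$ and $e_\eta$ be the unions along $\eta$. The map $e_\eta$ is elementary on all sets of size less than $\lambda$, hence on the continuous set $A\setminus E$. So there is an elementary $f_\eta:R_\eta\to N$ such that $f_\eta e_\eta$ is the identity on $A\setminus E$.

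For $\nu\in{}^{<\lambda}2$ and $f:R_\nu\to N$, let $u_{\nu,f}$ be the map on $A$ which is the identity on $A\setminus E$ and is $fe_\nu$ on $E$. Put $c(\nu,f)=1$ if some automorphism $\tau\supseteq f$ satisfies $\tau e_{\nu0}\subseteq u_{\nu,f}$, and $c(\nu,f)=0$ otherwise.

Suppose that $\nu=\eta\restr\delta$, that $f=f_\eta\restr R_\nu$, and that $(R_\nu,e_\nu)$ is not rigid. We check that $c(\nu,f)\neq\eta(\delta)$. Note that $u_{\nu,f}=f_\eta e_\eta$, and extend $f_\eta$ to an automorphism $\sigma$. If $\eta(\delta)=0$, then $\sigma$ witnesses $c(\nu,f)=1$. If $\eta(\delta)=1$ and $\tau$ witnessed $c(\nu,f)=1$, then $\sigma^{-1}\tau$ would fix $R_\nu$ and carry $e_{\nu0}$ to $e_{\nu1}$, which is impossible.

Identify $N$ with $\lambda$, and identify each $R_\nu$ with an ordinal by enumerations which extend one another along branches. Let $\eta$ be given by Fact \ref{Fact:wd}. For club many $\delta$ we have $j(\eta\restr\delta)=\delta$ and $R_{\eta\restr\delta}$ is identified with $\delta$. So stationarily many such $\delta\in S$ satisfy $c(\eta\restr\delta,f_\eta\restr R_{\eta\restr\delta})=\eta(\delta)$, and at these the pair is rigid. Thus $(R_{\eta\restr i},e_\eta\restr A_i)_{i<\lambda}$ is the required envelope. $\dagger_{\text{Claim 1}}$\medskip

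\underline{Claim 2}: There is an envelope in which $(R_i,e_i)$ is rigid for club many $i$.

\underline{Proof of Claim 2}: By Claim 1, take an envelope $(R_i,e_i)_{i<\lambda}$ whose set $G$ of rigid indices is unbounded. Let $D$ be the club of limit points $\delta$ of $G$ such that $\|R_i\|<\delta$ for all $i<\delta$. Assume for the sake of contradiction that $D\setminus G$ is stationary.

Let $S$ be the set of $\delta\in D\setminus G$ such that $G$ contains a closed unbounded subset of $\delta$. Then $S$ is stationary. Indeed, given a club $D'\subseteq D$, let $\delta$ be the least limit point of $D'$ outside $G$. If $\cf(\delta)>\omega$, the limit points of $D'$ below $\delta$ show that $\delta\in S$. If $\cf(\delta)=\omega$, a cofinal $\omega$-sequence from $G$ shows it.

By Claim 1 there are an envelope $(R'_i,e'_i)_{i<\lambda}$ and $\delta\in S$ with $(R'_\delta,e'_\delta)$ rigid. Let $I\subseteq G$ be closed unbounded in $\delta$ of order type $\cf(\delta)$. For $i\in I$ we build increasing elementary maps $h_i$ on $R_i$ such that $h_ie_i=e'_i$ and the range of $h_i$ lies in $R'_k$ for some $k<\delta$. At limit points of $I$ we take unions; the range stays bounded because of the order type of $I$.

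Let $j$ be the successor of $i$ in $I$. By $(*)$ there is an automorphism $\sigma\supseteq h_i$ with $\sigma e_j=e'_j$. Choose $k\in[j,\delta)$ such that $R'_k$ contains the range of $h_i$ and $\|R'_k\|\geq\|R_j\|$, which is possible as $\delta\in D$. By universality, some automorphism $\tau$ fixing $R'_k$ moves $\sigma[R_j]$ into $R'_{k+1}$. Put $h_j=\tau\sigma\restr R_j$. For $j=\min I$ we do the same, starting from any $\sigma$ with $\sigma e_j=e'_j$.

The union is an elementary map $h:R_\delta\to R'_\delta$ with $he_\delta=e'_\delta$. Since $(R'_\delta,e'_\delta)$ is rigid, so is $(h[R_\delta],e'_\delta)$, and hence so is $(R_\delta,e_\delta)$. This contradicts $\delta\notin G$. $\dagger_{\text{Claim 2}}$\medskip

Fix such an envelope and a club $C$ of rigid indices, and let $R=\bigcup_iR_i$ and $e=\bigcup_ie_i$. Let $u$ be a map on $A$ which is elementary on each $A_i$. For $i\in C$ there is an elementary map $h_i$ on $R_i$ with $h_ie_i=u\restr A_i$. Using $(*)$ along $C$ and unions at limits, \emph{every} such $h_i$ extends to an elementary map $h$ on $R$ with $he=u$.

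Apply this first to $u=\id_A$ and move the envelope by the resulting $h$, so that $e=\id_A$. The same statement now gives (1), and shows that $R_i$ is isolated by $A_i$ over $A$ for $i\in C$. By universality, $R$ is $\kappa^+$-saturated, and so is $R_i$ whenever $\cf(i)=\kappa^+$. If $\lambda>\kappa^+$, replace $C$ by the closure of its set of points of cofinality $\kappa^+$ and apply Fact \ref{Fact:basic}(3).
\end{proof}

We turn to singular cardinals.

\begin{lemma}\label{Lem:singular}
Assume $\Phi$. Let $A$ be almost continuous, witnessed by $F$, and of singular cardinality $\lambda>\kappa$. Suppose that there is a primary model over every continuous set whose size lies strictly between $\kappa$ and $\lambda$. Then $A$ is the union of an increasing continuous chain $(A_i)_{i<\cf(\lambda)}$ of $F$-closed sets with $\kappa<|A_i|<\lambda$ such that, for each $i$, some $\kappa^+$-saturated model $R_i$ is isolated by $A_i$ over $A_{i+1}$.
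\end{lemma}
\begin{proof}
Let $\kappa<\mu<\lambda$. Call an $F$-closed set $B$ of size $\mu$ \emph{good} if some $\kappa^+$-saturated model is isolated by $B$ over every $B'$ of size $\mu$ with $B\subseteq B'\subseteq A$.\medskip

\underline{Claim}: Every subset of $A$ of size $\mu$ is contained in a good set of size $\mu$.

\underline{Proof of Claim}: Otherwise, starting above a counterexample, we can build an increasing continuous chain $(B_\alpha)_{\alpha<\mu^+}$ of $F$-closed sets of size $\mu$ and primary models $Q_\alpha$ over $B_\alpha$ such that $Q_\alpha$ is not isolated by $B_\alpha$ over $B_{\alpha+1}$. This chain is strictly increasing. Its union $B$ is $F$-closed of size $\mu^+<\lambda$, so Lemma \ref{Lem:regular} applies. It gives an $\alpha$ and a $\kappa^+$-saturated model isolated by $B_\alpha$ over $B$. By Proposition \ref{Prop:transfer}, $Q_\alpha$ is isolated by $B_\alpha$ over $B$, a contradiction. $\dagger_{\text{Claim}}$\medskip

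Let $(\lambda_i)_{i<\cf(\lambda)}$ be an increasing continuous sequence of cardinals below $\lambda$ with limit $\lambda$ and $\lambda_0>\kappa+\cf(\lambda)$. Put $B_i^0=P_i^0=R_i^0=\emptyset$. By recursion on $n\geq1$ we choose the following objects for all $i<\cf(\lambda)$, in the order listed.
\begin{enumerate}
\item[(a)] A good set $B_i^n$ of size $\lambda_i$, with an enumeration of order type $\lambda_i$. It contains $B_i^{n-1}$, the set $R_i^{n-1}\cap A$, the sets $B_j^n$ for $j<i$, and the first $\lambda_i$ elements of $B_j^{n-1}$ for every $j>i$. We also arrange that $\bigcup_iB_i^1=A$.
\item[(b)] A primary model $P_i^n$ over $P_i^{n-1}\cup B_i^n$, with atomicity witnessed by $F_i^n$.
\item[(c)] A $\kappa^+$-saturated model $R_i^n\leq_\K P_{i+1}^n$ of size $\lambda_i$. It contains $B_i^n\cup R_i^{n-1}$, and it contains $F_{i+1}^m(s)$ whenever $1\leq m\leq n$ and $s\subseteq R_i^{n-1}\cap P_{i+1}^m$ is finite.
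\end{enumerate}
Step (a) is done by recursion on $i$, using the Claim and $\cf(\lambda)<\lambda_0$. In step (b), the base set is continuous if $n=1$. If $n>1$, then $P_i^{n-1}$ is prime and atomic over $B_i^{n-1}$ by Proposition \ref{Prop:chain}. As $B_i^{n-1}$ is good, $P_i^{n-1}$ is isolated by $B_i^{n-1}$ over $B_i^n$ by Proposition \ref{Prop:transfer}. So the base set is continuous by Proposition \ref{Prop:union}. It has size $\lambda_i$, hence $P_i^n$ exists. Step (c) is possible by Fact \ref{Fact:basic}(3).

Let $A_i=\bigcup_nB_i^n$ and $R_i=\bigcup_nR_i^n$. The $A_i$ are $F$-closed and increasing, with union $A$. If $j$ is a limit ordinal, each element of $B_j^n$ is among its first $\lambda_i$ elements for some $i<j$, and so lies in $A_i$. Thus the chain is continuous.

The model $R_i$ is $\kappa^+$-saturated by Fact \ref{Fact:basic}(3), and $R_i\cap A=A_i$ by (a) and (c). By (c), the set $R_i\cap P_{i+1}^m$ is $F_{i+1}^m$-closed for every $m\geq1$. Proposition \ref{Prop:chain}, applied to the chains $(B_{i+1}^n)_{n<\omega}$ and $(P_{i+1}^n)_{n<\omega}$ and their unions, shows that $R_i$ is isolated by $A_i$ over $A_{i+1}$.
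\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:primary}]
We argue by induction on $\lambda$. Let $F$ witness that $A$ is almost continuous. If $\lambda$ is regular, write $A$ as the union of an increasing continuous chain $(A_i)_{i<\lambda}$ of $F$-closed sets of size less than $\lambda$. Lemma \ref{Lem:regular} applies to this chain.

\underline{Case 1}: $\lambda=\kappa^+$. Part (2) is Lemma \ref{Lem:regular}(1). Take the models $R_i$ of Lemma \ref{Lem:regular}(2), reindex so that $C=\lambda$, and replace $A_0$ and $R_0$ by $\emptyset$. Since $R_{i+1}$ has size $\kappa$, it is prime over $R_i\cup A_{i+1}$ by Fact \ref{Fact:basic}(1). It is also atomic over this set, as witnessed by the closure function with constant value $R_{i+1}$. By Proposition \ref{Prop:chain}, $\bigcup_iR_i$ is primary over $A$.

\underline{Case 2}: $\lambda>\kappa^+$. By Lemma \ref{Lem:regular} or Lemma \ref{Lem:singular}, $A$ is the union of an increasing continuous chain $(A_i)_{i<\cf(\lambda)}$ of $F$-closed sets with $\kappa<|A_i|<\lambda$, such that for each $i$ some $\kappa^+$-saturated model is isolated by $A_i$ over $A_{i+1}$. Replace $A_0$ by $\emptyset$. We build a chain $(P_i)_{i<\cf(\lambda)}$ as in Proposition \ref{Prop:chain} with $|P_i|<\lambda$.

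Let $P_0=\emptyset$, let $P_1$ be primary over $A_1$, and take unions at limits. For $i>0$, the model $P_i$ is prime and atomic over $A_i$ by Proposition \ref{Prop:chain}. It is therefore isolated by $A_i$ over $A_{i+1}$ by Proposition \ref{Prop:transfer}, and $P_i\cup A_{i+1}$ is continuous by Proposition \ref{Prop:union}. The induction hypothesis gives a primary model $P_{i+1}$ over this set.

By Proposition \ref{Prop:chain} and Fact \ref{Fact:basic}(3), $\bigcup_iP_i$ is primary over $A$. Let $u$ be a map on $A$ which is elementary on each $A_i$. By isolation we can build an increasing chain of elementary maps $h_i$ on $P_i$ with $h_i\supseteq u\restr A_i$. Their union is elementary and extends $u$, which proves (2).
\end{proof}

\section{Superstability implies tameness}\label{Sec:tame}

In this section we prove the first main result.

\begin{theorem}\label{Thm:tame}
Assume $\Phi$. Every AEC which is superstable from $\kappa$ is $\kappa$-tame.
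\end{theorem}

For $p,q\in\gS(N)$, write $p\approx q$ if $p$ and $q$ agree on every submodel of $N$ of size $\kappa$. Splitting means $\kappa$-splitting. The next proposition is well known (compare \cite{Vas16b} and \cite[Section 3]{VV17}), and we include the short proof.

\begin{prop}\label{Prop:split}
Let $p,q\in\gS(N)$. Each of the following implies $p\approx q$.
\begin{enumerate}
\item There are $M\leq_\K M'\leq_\K N$, with $M,M'$ of size $\kappa$ and $M'$ universal over $M$, such that $p$ and $q$ agree on $M'$ and do not split over $M$.
\item $N$ is the union of a chain of $\kappa^+$-saturated models on each of which $p$ and $q$ agree.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $M\leq_\K N_1\leq_\K N$ with $\|N_1\|=\kappa$, and let $h:N_1\to M'$ be a $\K$-embedding fixing $M$. Then $h(p\restr N_1)=p\restr h[N_1]=q\restr h[N_1]=h(q\restr N_1)$.

(2) We may assume that the chain is $(N_j)_{j<\delta}$ for a regular cardinal $\delta\leq\kappa$, as otherwise every submodel of size $\kappa$ lies in one of its members. Suppose that $p$ splits over every submodel of size $\kappa$ of every $N_j$. Choose recursively models $Z_j\leq_\K N_j$ and $W_j\leq_\K N$ of size $\kappa$ such that $Z_j$ is universal over a model containing $\bigcup_{k<j}(Z_k\cup(W_k\cap N_j))$, $Z_j\leq_\K W_j$, and $p\restr W_j$ splits over $Z_j$. Then $Z=\bigcup_jZ_j$ contains every $W_k$. So $p\restr Z$ splits over every $Z_j$, contradicting Definition \ref{Def:ss}(3).

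The same argument applies to $q$. Hence there are $j<\delta$ and $M\leq_\K N_j$ of size $\kappa$ over which neither type splits. Choose $M'\leq_\K N_j$ of size $\kappa$ universal over $M$ and apply (1).
\end{proof}

We first treat $\kappa^+$-saturated models. Case 1 below is close to the main result of \cite{Vas20}.

\begin{lemma}\label{Lem:sat}
Assume $\Phi$. If $P$ is $\kappa^+$-saturated and $p,q\in\gS(P)$ satisfy $p\approx q$, then $p=q$.
\end{lemma}
\begin{proof}
We use induction on $\lambda=\|P\|\geq\kappa^+$. Let $a$ and $b$ realize $p$ and $q$. If $a\in P$, then $p\approx q$ gives $b=a$. So assume $a\notin P$ and put $A=P\cup\{a\}$. We must show that $u=\id_P\cup\{(a,b)\}$ is elementary.

Let $(X_j)_j$ be a chain of submodels of $P$ with union $X$. If $p\restr X$ is the only type over $X$ agreeing with $p$ on every $X_j$, then the chain $(X_j\cup\{a\})_j$ is smooth. Indeed, a map $f$ which is elementary on each $X_j\cup\{a\}$ is elementary on $X$. After composing with an automorphism it fixes $X$, and then $f(a)$ realizes every $p\restr X_j$, hence $p\restr X$.

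\underline{Case 1}: $\lambda=\kappa^+$. Write $P$ as the union of an increasing continuous chain $(X_i)_{i<\lambda}$ of models of size $\kappa$ with $X_{i+1}$ universal over $X_i$. By Definition \ref{Def:ss}(3) and Proposition \ref{Prop:split}(1), for limit $\delta<\lambda$ a type over $X_\delta$ is determined by its restrictions to the $X_i$ with $i<\delta$. So Lemma \ref{Lem:regular} applies to $A_i=X_i\cup\{a\}$ and $E=\{a\}$. As $u$ is elementary on each $A_i$, it is elementary.

\underline{Case 2}: $\lambda>\kappa^+$. Since $\K$ is superstable from $\kappa^+$, we may use Theorem \ref{Thm:primary} with $\kappa^+$ in place of $\kappa$. For finite $s\subseteq P$ choose $\kappa^+$-saturated models $P_s\leq_\K P$ of size $\kappa^+$ which contain $s$ and increase with $s$. Define $F(s)=P_{s\cap P}\cup\{a\}$ for finite $s\subseteq A$. By Fact \ref{Fact:basic}(3), every $F$-closed set has the form $X\cup\{a\}$ with $X$ a $\kappa^+$-saturated model.

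By Proposition \ref{Prop:split}(2) and the induction hypothesis, every chain of $F$-closed sets whose union has size less than $\lambda$ is smooth. As $A\setminus\{a\}$ is a model, $A$ is almost continuous. Again by the induction hypothesis, $u$ is elementary on every $F$-closed set of size less than $\lambda$. So $u$ is elementary by Theorem \ref{Thm:primary}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:tame}]
Let $M$ be a model of size greater than $\kappa$, and let $p,q\in\gS(M)$ satisfy $p\approx q$. By Theorem \ref{Thm:primary} there is a primary model $P$ over $M$. Let $F$ witness its atomicity, and consider the nonempty set
\[T=\{r\in\gS(P):r\restr M\approx p\}.\]

\underline{Claim}: There are $r\in T$ and $Z\leq_\K P$ of size $\kappa$ such that $r$ is the only member of $T$ extending $r\restr Z$.

\underline{Proof of Claim}: Suppose not. We build $r_n\in T$ and $Z_n\leq_\K P$ of size $\kappa$, with $Z_{n+1}$ universal over $Z_n$. Start with any such $r_0,Z_0,Z_1$. Given $r_n$ and $Z_{n+1}$, there are two distinct members of $T$ extending $r_n\restr Z_{n+1}$. By Lemma \ref{Lem:sat} and Proposition \ref{Prop:split}(1), one of them splits over $Z_n$. Call it $r_{n+1}$, and choose $Z_{n+2}$ large enough that $r_{n+1}\restr Z_{n+2}$ splits over $Z_n$.

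By Fact \ref{Fact:basic}(2), the types $r_n\restr Z_{n+1}$ have a common extension over $\bigcup_nZ_n$. It splits over every $Z_n$, contradicting Definition \ref{Def:ss}(3). $\dagger_{\text{Claim}}$\medskip

Let $X\supseteq Z$ be $F$-closed of size $\kappa$, let $c$ realize $r$, and let $a$ realize $p$. Since $r\restr M\approx p$, there is an automorphism $\sigma$ fixing $X\cap M$ with $\sigma(c)=a$. By atomicity, $(\sigma\restr X)\cup\id_M$ extends to an automorphism $\tau$. Put $a'=\tau^{-1}(a)$.

As $\tau$ fixes $M$, the element $a'$ realizes $p$. As $\tau^{-1}\sigma$ fixes $X$ and sends $c$ to $a'$, it also realizes $r\restr Z$. So $\gtp(a'/P)=r$ by the Claim, and $p=r\restr M$. The same argument gives $q=r\restr M$.
\end{proof}

\begin{cor}\label{Cor:iff}
Assume $\Phi$, and let $\K$ be any AEC with amalgamation.
\begin{enumerate}
\item If $\K$ is superstable in $\kappa$, then $\K$ is $\kappa$-tame if and only if it is superstable in every $\mu\geq\kappa$.
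\item If $\K$ has no maximal models and is semisolvable, in the sense of \cite{Vas17b}, in arbitrarily large cardinals, then $\K$ is $\LS(\K)$-tame.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the forward direction is \cite[Proposition 10.10]{Vas16a} and the converse is Theorem \ref{Thm:tame}. In (2), semisolvability in $\lambda$ implies superstability in every $\mu\in[\LS(\K),\lambda)$ by the Shelah-Villaveces theorem (see \cite[Section 4]{Vas17b}), so Theorem \ref{Thm:tame} applies.
\end{proof}

\section{Consistent failure of $\aleph_0$-tameness}\label{Sec:example}

We now show that Theorem \ref{Thm:tame} cannot be proved without a set-theoretic hypothesis.

\begin{theorem}\label{Thm:example}
It is consistent with $\mathrm{ZFC}+\mathrm{GCH}$ that there is an AEC which is superstable from $\aleph_0$ and is not $\aleph_0$-tame.
\end{theorem}

Let $S\subseteq\omega_1$, and let a finite set $x_{\delta,n}\subseteq\delta$ be given for all $\delta\in S$ and $n<\omega$. A colouring $b:S\times\omega\to\F$ is \emph{uniform on $S'\subseteq S$} if there is $f:\omega_1\to\F$ such that, for each $\delta\in S'$, we have $b(\delta,n)=\sum_{\alpha\in x_{\delta,n}}f(\alpha)$ for all but finitely many $n$. It is \emph{uniform} if it is uniform on $S$. We use the main combinatorial theorem of \cite{SVa01}, for the field $\F$ and the cofinite filter, together with the extension lemma of \cite[Section 2.1]{SVa01}.

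\begin{fact}[Shelah-V\"ais\"anen]\label{Fact:ladder}
If ZF is consistent, then so is $\mathrm{ZFC}+\mathrm{GCH}$ together with the existence of $S$ and $(x_{\delta,n})$ such that the uniform colourings have index $2$ in the group of all colourings, while every colouring is uniform on every countable subset of $S$.
\end{fact}

Fix such a system and a colouring $c$ which is not uniform. Let $H=\bigoplus_{n<\omega}\F$, write $h(n)$ for the $n$th coordinate of $h\in H$, and let $\varepsilon=(1,0,0,\ldots)$. Take unknowns $v_\alpha$ for $\alpha<\omega_1$, $w_\delta$ for $\delta\in S$, and $v_*$, all ranging over $H$. For $\delta\in S$ and $n<\omega$ consider the linear form
\[\ell_{\delta,n}=\sum_{\alpha\in x_{\delta,n}}v_\alpha(0)+w_\delta(n)+c(\delta,n)\,v_*(0).\]

\begin{prop}\label{Prop:system}\
\begin{enumerate}
\item For every colouring $b$, the system of all equations $\ell_{\delta,n}=b(\delta,n)$ has a solution.
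\item The system of all equations $\ell_{\delta,n}=0$ has no solution with $v_*=\varepsilon$, but each of its countable subsystems has one.
\end{enumerate}
\end{prop}
\begin{proof}
The unknown $w_\delta$ can correct finitely many, and only finitely many, of the equations indexed by $\delta$. So the equations $\ell_{\delta,n}=b(\delta,n)$ for $\delta\in S'$ and $n<\omega$ have a solution with a prescribed value of $v_*$ exactly when $b+v_*(0)c$ is uniform on $S'$. Both parts now follow from Fact \ref{Fact:ladder}.
\end{proof}

We turn systems of linear forms into structures.

\begin{defin}\
\begin{enumerate}
\item A \emph{diagram} is a nonempty set partitioned into \emph{unknowns}, \emph{forms} and \emph{tags}. Each form has a \emph{shape} $(n_1,\ldots,n_m)\in\omega^m$, for some $m\geq1$, and a sequence of unknowns $y_1,\ldots,y_m$, its \emph{parents}. It stands for $\sum_ky_k(n_k)$. Each tag has a \emph{number} $n<\omega$ and one parent, which is an unknown or a form.
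\item A \emph{cover} of a diagram adds, for each unknown $y$, a set $X_y$ with a free transitive action of $H$, called the \emph{fibre} over $y$. It also adds, for each form $e$ as in (1), a map $t_e:X_{y_1}\times\dots\times X_{y_m}\to\F$ such that
\[t_e(z_1+h_1,\ldots,z_m+h_m)=t_e(z_1,\ldots,z_m)+\sum_kh_k(n_k).\]
The \emph{trivial cover} has $X_y=\{y\}\times H$, with each $t_e$ vanishing at the points $(y,0)$.
\end{enumerate}
\end{defin}

Diagrams and covered diagrams are structures in one countable language. It has predicates for the sorts, shapes and numbers, and relations for the condition $t_e(\bar z)=1$. It has unary functions for the parents, for the projection $X_y\to\{y\}$, and for the action of each element of $H$. These functions are the identity where they are not otherwise defined.

Let $W$ be the diagram consisting of our unknowns, the forms $\ell_{\delta,n}$, and the following tags. Assign to the unknowns and forms $d$ pairwise $\subseteq$-incomparable infinite sets $r_d\subseteq\omega$, and give $d$ exactly one tag of number $n$ for each $n\in r_d$. A substructure of $W$ is \emph{full} if it contains all tags of its elements. The only embedding of a full substructure into $W$ is the inclusion, because $d$ can be sent to $d'$ only if $r_d\subseteq r_{d'}$.

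\begin{defin}
Let $\K_W$ be the class of all covered diagrams together with all isomorphic copies of nonempty full substructures of $W$, ordered by the substructure relation. We call the models of the second kind \emph{bare}.
\end{defin}

Note that an extension of a covered model is covered, and that a fibre never grows in an extension.

\begin{lemma}\label{Lem:AEC}
$\K_W$ is an AEC with $\LS(\K_W)=\aleph_0$. In every infinite cardinal it is nonempty and has amalgamation, joint embedding and no maximal models.
\end{lemma}
\begin{proof}
The union of a chain with a covered member is covered. In a chain of bare models the embeddings into $W$ are unique, so they cohere and the union is bare. For the L\"owenheim-Skolem axiom, close a subset of a bare model under parents and tags, and close a subset of a covered model under projections, parents and fibres. The other axioms hold because the order is the substructure relation.

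Every bare model extends to its trivial cover. Disjoint unions of covered models give models of all infinite sizes, joint embedding, and proper extensions. Two extensions of a covered model $M$ are amalgamated by their disjoint union over $M$.

Now let $M$ be bare and consider any cover of it. Choose a point $z_y$ in each fibre. By Proposition \ref{Prop:system}(1), we can translate these points by elements of $H$ so that every $t_e$ vanishes on them. Hence the cover is isomorphic over $M$ to the trivial cover $\bar M$. Given two extensions of $M$, we may assume that both are covered. Each then contains a copy of $\bar M$ over $M$, and we amalgamate over $\bar M$.
\end{proof}

\begin{lemma}\label{Lem:ss}
$\K_W$ is superstable from $\aleph_0$.
\end{lemma}
\begin{proof}
For an element $a$ of a covered model $N$, let $C(a)$ be the least covered substructure of $N$ containing $a$. Its diagram is finite. If $M\subseteq N$ is covered, then so is $M\cup C(a)$. Thus $\gtp(a/M;N)$ is determined by the isomorphism type of $(M\cup C(a),a)$ over $M$. Each $t_e$ is determined by a single value, so this isomorphism type is specified by finitely many elements of $M$ and finitely many natural numbers. Therefore $|\gS(M)|\leq\|M\|$. If $M$ is bare, every type over $M$ extends to $\bar M$, and the same bound holds.

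Let $(M_i)_{i<\delta}$ be as in Definition \ref{Def:ss}(3), with union $M$, and let $p=\gtp(a/M;N)$. By universality $M_1$ is covered. As the diagram of $C(a)$ is finite, there is $i\geq1$ with $C(a)\cap M\subseteq M_i$. Suppose that $N_1,N_2$ are models between $M_i$ and $M$ and that $h:N_1\to N_2$ is an isomorphism fixing $M_i$. Then $h\cup\id_{C(a)}$ is an isomorphism from $N_1\cup C(a)$ onto $N_2\cup C(a)$ fixing $a$. Hence $h(p\restr N_1)=p\restr N_2$, and $p$ does not split over $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:example}]
By Fact \ref{Fact:ladder} and Lemmas \ref{Lem:AEC} and \ref{Lem:ss}, it remains to show that $\K_W$ is not $\aleph_0$-tame. Let $\bar W$ be the trivial cover of $W$, and put $a=(v_*,0)$ and $b=(v_*,\varepsilon)$.

Let $M\subseteq W$ be full with $v_*\in M$. An automorphism of $\bar M$ fixing $M$ translates each fibre by an element of $H$. A family of translations preserves the maps $t_e$ exactly when it solves the equations $\ell_{\delta,n}=0$ for the forms in $M$.

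Every countable subset of $W$ lies in such an $M$ which is countable. By Proposition \ref{Prop:system}(2), some automorphism of $\bar M$ fixes $M$ and sends $a$ to $b$. So $\gtp(a/W;\bar W)$ and $\gtp(b/W;\bar W)$ agree on all countable sets.

Suppose that they are equal. By amalgamation there are embeddings $f_1,f_2:\bar W\to N$ fixing $W$ with $f_1(a)=f_2(b)$. Both have the same image, namely $W$ together with its fibres in $N$. Then $f_2^{-1}f_1$ is an automorphism of $\bar W$ which fixes $W$ and sends $a$ to $b$. This contradicts Proposition \ref{Prop:system}(2).
\end{proof}

The example concerns the optimal tameness cardinal, and it leaves the following open.

\begin{question}
Does ZFC prove that every AEC which is superstable from $\kappa$ is $\chi$-tame for some cardinal $\chi$?
\end{question}

Our positive result uses more than stability in Section \ref{Sec:tame}, and in Lemma \ref{Lem:singular} through Fact \ref{Fact:basic}(3).

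\begin{question}
Assume $V=L$. Is an AEC with amalgamation which is stable in all sufficiently large regular cardinals necessarily tame?
\end{question}

\end{document}
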